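\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,booktabs,url}

\newcommand{\Skip}{\mathsf{Skip}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Dual}{\mathsf{Dual}}
\newcommand{\Unit}{\mathsf{Unit}}
\newcommand{\sk}{\textsc{s}}
\newcommand{\tk}{\textsc{t}}
\newcommand{\FS}{F^{\mu_*;}_\omega}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\ren}{\operatorname{rename}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\fv}{\operatorname{fv}}

\begin{document}

\title{A Short Proof that Type Equivalence is Decidable in System $\FS$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Costa, Mordido, Po\c{c}as and Vasconcelos extend System $F^\mu_\omega$ with
context-free session types. Their main theorem says that type equivalence is
decidable when recursion is confined to proper kinds. We give a short proof
whose only imported theorem is strong normalisation of the simply typed lambda
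calculus. Types are translated to words by structural recursion, so that the
reduction rules for sequential composition and duality become identities
between words. One induction shows that finitely many letters suffice, and an
elementary argument decides equivalence in the resulting simple grammar. The
proof uses neither confluence nor contractivity, and so it also covers types
that do not normalise.
\end{abstract}

\section{Introduction}

System $F^\mu_\omega$ combines polymorphism, type operators and equirecursive
types~\cite{CGO}. Context-free session types describe communication protocols
beyond tail recursion, by means of a sequential composition $T;U$ with unit
$\Skip$~\cite{TV}. Costa et al.~\cite{CMPV} join the two and add an operator
$\Dual$ that exchanges the roles of the two parties. In their language,
\[
  \lambda\beta\colon\tk.\,\mu\alpha\colon\sk.\,
  \&\{\mathsf{Leaf}\colon\Skip,\ \mathsf{Node}\colon\alpha;{?\beta};\alpha\}
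\]
describes a channel that receives a binary tree with elements of type $\beta$.
A type checker must therefore compare types whose unfoldings are infinite and
not regular.

Two types are equivalent when they are bisimilar in a labelled transition
system. The main theorem of Costa et al.\ is that equivalence is decidable in
$\FS$, the fragment where recursion variables denote proper types, while
abstraction and quantification remain available at all kinds. Their proof, the
only one we know of, has three layers. The first is a theory of normalisation
for types. The second is a memoising procedure that alternates normalisation
with the creation of grammar symbols, proved correct up to bisimilarity of
grammars. The third is an imported algorithm for that bisimilarity problem, and
each of the candidates is the subject of a paper of its
own~\cite{AMV,BCS,CHS,Jancar,PSV}.

This paper replaces all three layers with the following ingredients.
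\begin{itemize}
\item A translation from types to words that performs no normalisation. Each
  reduction step either leaves the word unchanged or expands its first letter,
  so correctness comes down to comparing two tables.
\item A single induction showing that the translation needs finitely many
  letters. It treats the session operators as ordinary constants.
\item A short proof that equivalence in simple grammars is decidable. It
  streamlines known ideas, credited in Section~\ref{sec:related}.
\end{itemize}
The theorem is obtained for open and closed types of all kinds, with no
assumption that they normalise.

Section~\ref{sec:motivation} explains the design of the proof.
Sections~\ref{sec:types} and~\ref{sec:equiv} recall types and their equivalence
and establish the syntactic facts we need. Section~\ref{sec:decidable} proves
the theorem. Sections~\ref{sec:related} and~\ref{sec:conclusion} cover earlier
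work and remaining questions.

\section{Motivation}
\label{sec:motivation}

Three examples show why it pays to keep normalisation out of the translation.
They use the rules of~\cite{CMPV}, recalled in the next section.

\paragraph{Normal forms are awkward.}
First, duals accumulate. For
$D=\mu\alpha\colon\sk.\,{\oplus}\{l\colon\Dual\,\alpha\}$, the type $\Dual^n D$
normalises to a choice with branch $\Dual^{n+1}D$. The procedure printed
in~\cite[Section~5]{CMPV} reuses a symbol only for a syntactically identical
type, so it does not stop on $D$.

Second, normal forms are not unique. For $A={!\Unit}$, the type $((A;A);A);A$
reduces to both $A;(A;(A;A))$ and $A;((A;A);A)$, and neither reduces further.

Third, divergence can appear during reduction. Every application in
$(\lambda\varphi\colon\sk\Rightarrow\sk.\,{!(\mu_\sk\,\varphi)})\,
(\lambda\alpha\colon\sk.\,\alpha)$ normalises, yet this type reduces to a
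message whose payload $\mu\alpha\colon\sk.\,\alpha$ does not.

The termination, confluence and preservation statements of~\cite{CMPV} thus need
adjusting. The proof below uses none of them.

\paragraph{Words are not.}
Concatenation of words is associative and has a unit, and a sign that is flipped
twice is unchanged. We therefore read `$;$' as concatenation, $\Skip$ as the
empty word and $\Dual$ as a change of sign. All the types $\Dual^nD$ then
collapse to two letters, and the two normal forms above give the same word. A
$\beta$- or $\mu$-redex is kept as a letter, to be expanded when it reaches the
front of the word. Divergence becomes a cycle among finitely many letters.

\section{Kinds and Types}
\label{sec:types}

\begin{figure}[t]
\[
  \kappa ::= \sk \mid \tk \mid \kappa\Rightarrow\kappa
  \qquad\qquad
  T ::= \iota \mid \alpha \mid \lambda\alpha\colon\kappa.\,T \mid T\,T
\]
\[
\begin{array}{r@{\ :\ }l@{\qquad}r@{\ :\ }l}
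  \Skip,\ \End & \sk &
  {\to} & *\Rightarrow*\Rightarrow\tk\\
  {?},\ {!} & *\Rightarrow\sk &
  \forall_\kappa & (\kappa\Rightarrow*)\Rightarrow\tk\\
  {;} & \sk\Rightarrow\sk\Rightarrow\sk &
  \mu_\sk & (\sk\Rightarrow\sk)\Rightarrow\sk\\
  \Dual & \sk\Rightarrow\sk &
  \mu_\tk & (\tk\Rightarrow\tk)\Rightarrow\tk\\
  \&\{\vec l\,\},\ {\oplus}\{\vec l\,\} &
  \sk\Rightarrow\cdots\Rightarrow\sk\Rightarrow\sk &
  \{\vec l\,\},\ \langle\vec l\,\rangle &
  *\Rightarrow\cdots\Rightarrow*\Rightarrow\tk
\end{array}
\]
\caption{Kinds, types and constants $\iota$ of $\FS$. Choices, records and
variants take one argument per label. Each $*$ stands for $\sk$ or $\tk$.}
\label{fig:syntax}
\end{figure}

Figure~\ref{fig:syntax} recalls the syntax of~\cite{CMPV}. The kinds $\sk$
(session) and $\tk$ (functional) are called \emph{proper}. We write $\mu$ for
$\mu_\sk$ or $\mu_\tk$, $\sharp$ for $?$ or $!$, and $\odot$ for a choice
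constant, labels included. For a sign $p\in\{+,-\}$, the constants $\sharp^p$
and $\odot^p$ are $\sharp$ and $\odot$ if $p=+$. If $p=-$, they result from
exchanging $?$ with $!$ and $\&$ with $\oplus$. The type $\alpha\vec T$ is a
variable applied to zero or more arguments, $\odot\vec T$ is a fully applied
choice, $\mu\alpha\colon\kappa.\,T$ is $\mu_\kappa(\lambda\alpha\colon\kappa.\,T)$,
and $\Unit$ is the empty record. Choices have at least one label
(Remark~\ref{rem:empty} removes this convention). The size $|T|$ counts the
nodes of $T$.

A type is \emph{pre-kinded} if, in some context, it is a well-typed term of the
simply typed lambda calculus over these constants. Type formation
in~\cite{CMPV} demands in addition that applications normalise. We drop that
demand: from now on, \emph{type} means pre-kinded type. The one theorem we
import is strong normalisation~\cite[Chapter~6]{GLT}, in the following form:
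\emph{for each simply typed lambda term, the lengths of its $\beta$-reduction
sequences, with redexes contracted in any position, are bounded}. Constants
count here as free variables.

The names of bound variables are visible in transitions, so types are not
identified up to alpha-conversion. Substitution avoids capture. Fix variables
$\upsilon_1,\upsilon_2,\ldots$ \emph{Renaming} is the alpha-conversion
$\ren=\ren_\emptyset$, where $\ren_S$ fixes constants and variables, and
\begin{align*}
  \ren_S(T\,U) &= \ren_{S\cup\fv(U)}(T)\ \ren_S(U),\\
  \ren_S(\lambda\alpha\colon\kappa.\,T)
    &= \lambda\upsilon\colon\kappa.\,\ren_S(T[\upsilon/\alpha]),
\end{align*}
with $\upsilon$ the first $\upsilon_i$ outside
$S\cup\fv(\lambda\alpha\colon\kappa.\,T)$. Every invocation $\ren_S(V)$ made in
computing $\ren(T)$ satisfies $|S|+|V|\le|T|$. Fewer than $|T|$ variables are
thus avoided at each abstraction, so
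\begin{equation}\label{eq:names}
  \text{the bound variables of $\ren(T)$ are among }
  \upsilon_1,\ldots,\upsilon_{|T|}.
\end{equation}

A \emph{call} $R$ is a type of one of the two forms on which $\nxt$ is defined:
\[
  \nxt\bigl((\lambda\alpha\colon\kappa.\,T)\,U\,\vec V\bigr)
    =\ren(T[U/\alpha])\,\vec V,
  \qquad
  \nxt(\mu F)=F\,(\mu F).
\]
Reduction is given in Figure~\ref{fig:reduction}; as usual, it preserves
pre-kinds. A step is a \emph{call step} if it derives from the first axiom, and
\emph{structural} otherwise. Costa et al.\ have a separate rule for reducing the
function part of an application. In $\FS$ only a $\beta$-step can reduce a type
of arrow kind, so the arguments $\vec V$ above account for that rule.

\begin{figure}[t]
\begin{gather*}
  R\longrightarrow\nxt(R)
  \qquad \Skip;T\longrightarrow T
  \qquad (T;U);V\longrightarrow T;(U;V)\\
  \Dual\,\Skip\longrightarrow\Skip
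  \qquad \Dual\,\End\longrightarrow\End
  \qquad \Dual\,(\sharp T)\longrightarrow\sharp^-T\\
  \Dual\,(T;U)\longrightarrow\Dual\,T;\Dual\,U
  \qquad \Dual\,(\Dual\,(\alpha\vec T))\longrightarrow\alpha\vec T\\
  \Dual\,({\odot}\,T_1\ldots T_n)\longrightarrow
    {\odot^-}\,(\Dual\,T_1)\ldots(\Dual\,T_n)\\[1ex]
  \frac{T\longrightarrow V}{T;U\longrightarrow V;U}
  \qquad
  \frac{T\longrightarrow V}{\Dual\,T\longrightarrow\Dual\,V}
\end{gather*}
\caption{Reduction of types.}
\label{fig:reduction}
\end{figure}

We now isolate the consequence of restricting recursion to proper kinds. The
only \emph{child} of a call $R$ is $\nxt(R)$. The only child of an abstraction
is its body. Any other type is a constant or variable applied to zero or more
arguments, and these arguments are its children. The set $\mathcal D(T)$ of
\emph{descendants} of $T$ is the least set that contains $T$ and is closed under
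taking children.

\begin{lemma}[Finiteness]\label{lem:finite}
$\mathcal D(T)$ is finite for every type $T$.
\end{lemma}

\begin{proof}
We first bound the size of descendants, for which names are irrelevant. Add a
constant $\bullet$ that may be used at any kind, and infinitely many constants
of each proper kind, called \emph{markers}. A \emph{shape} is a closed type of
the extended language, taken up to alpha-conversion. Children of shapes are
defined as above, except that the child of $\lambda\alpha\colon\kappa.\,W$ is
$W[\bullet/\alpha]$. We claim that $\mathcal D(W)$ is finite for every shape
$W$.

Obtain $W^\circ$ from $W$ by replacing each marker with $\bullet$ and each $\mu$
with $\lambda\varphi.\,\varphi\,\bullet$. This term is simply typed. Let
$\nu(W)$ be the length of its longest $\beta$-reduction sequence. We use
lexicographic induction on $(\nu(W),|W|)$.

If $W$ is not of the form $\mu F$, then each of its finitely many children is
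smaller, and we are done. Indeed, contracting a $\beta$-redex lowers $\nu$,
while passing to an argument or to the child of an abstraction lowers the size
and does not raise $\nu$.

If $W=\mu F$, take a marker $c$ of the same kind as $W$ that does not occur in
$F$. Since $W^\circ$ $\beta$-reduces to $F^\circ\bullet=(F\,c)^\circ$, the set
$\mathcal D(F\,c)$ is finite by induction. It suffices to show that the finite
set
\[
  \{W\}\cup\{\,V[W/c] : V\in\mathcal D(F\,c)\,\}
\]
is closed under children. The child of $W=c[W/c]$ is $(F\,c)[W/c]$, which is in
the set. Now let $V\ne c$. Having a proper kind, $c$ takes no arguments, so it
is not at the head of $V$. Hence $V$ and $V[W/c]$ have the same outer form, and
the children of $V[W/c]$ are the shapes $V'[W/c]$ with $V'$ a child of $V$. This
proves the claim.

Replacing all free variables with $\bullet$ turns a type into a shape of the
same size, and turns children into children. So the descendants of $T$ have size
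at most some $n$. Their constants and kind annotations occur in $T$.
By~\eqref{eq:names}, their variables occur in $T$ or are among
$\upsilon_1,\ldots,\upsilon_n$. There are finitely many such types.\qed
\end{proof}

\section{Type equivalence}
\label{sec:equiv}

Figure~\ref{fig:lts} tabulates the transition axioms of~\cite{CMPV}. We call the
types in its first column \emph{heads}. A type $T$ has a transition
$T\xrightarrow{a}V$ if it reduces, in zero or more steps, to a type $H$ or $H;U$
for which the table lists that transition. The last row covers the applications
of $\to$, $\forall_\kappa$, records and variants, and the partial applications
of choices and of `$;$'. Heads in the last three rows do not have kind $\sk$, so
they never precede a semicolon.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
  \toprule
  \text{Head }H & \text{Label} & H\text{ moves to} & H;U\text{ moves to}\\
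  \midrule
  \alpha\vec T & \alpha_0 & \Skip & U\\
               & \alpha_j & T_j & T_j\\
  \Dual\,(\alpha\vec T) & \Dual_1 & \alpha\vec T & \alpha\vec T\\
               & \Dual_2 & \Skip & U\\
  \sharp T     & \sharp_1 & T & T\\
               & \sharp_2 & \Skip & U\\
  \odot\vec T  & \odot_j & T_j & T_j;U\\
  \End         & \End_0 & \Skip & \Skip\\
  \midrule
  \lambda\alpha\colon\kappa.\,T & \lambda\alpha\colon\kappa & T\\
  \iota\ne\Skip,\End & \iota_0 & \Skip\\
  \iota\,T_1\ldots T_m & \iota_j & T_j\\
  \bottomrule
\end{array}
\]
\caption{Transitions of types. The index $j\ge1$ ranges over the arguments.}
\label{fig:lts}
\end{figure}

A \emph{bisimulation} is a relation between states of transition systems such
that, in every related pair, each transition of either state is matched by an
equally labelled transition of the other, with related targets. \emph{Type
equivalence}, written $T\sim U$, holds when some bisimulation relates $T$
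to~$U$. We need two facts about reduction.

\begin{lemma}\label{lem:heads}\
\begin{enumerate}
\item There is no infinite sequence of structural steps.
\item An irreducible type is $\Skip$, a head $H$, or of the form $H;U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m(T;U)=2m(T)+m(U)$ and $m(\Dual\,T)=m(T)^2$, and let $m$ be $2$ on all
other types. Each structural axiom lowers $m$, and the two context rules
preserve a strict decrease.

(2) By induction on the type. If $T;U$ is irreducible, then $T$ is irreducible
and is neither $\Skip$ nor a composition, so it is a head. If $\Dual\,T$ is
irreducible, then $T$ is irreducible of kind $\sk$. It is therefore $\Skip$, a
composition, or one of the five heads in the upper part of the table. An axiom
applies to $\Dual\,T$ in every case but $T=\alpha\vec T$. Any remaining type is
$\Skip$, a head or a call, and calls reduce.\qed
\end{proof}

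\section{Decidability of type equivalence}
\label{sec:decidable}

We translate types to words, turn the words into states of a simple grammar, and
decide equivalence in the grammar.

\paragraph{From types to words.}
Letters and words are defined by mutual induction. A \emph{word} is a finite
sequence of letters, and $\varepsilon$ is the empty word. A \emph{letter} is
either a \emph{call letter} $\langle R,p\rangle$, made of a call and a sign, or
a \emph{menu} $[a_1\mapsto\gamma_1,\ldots,a_k\mapsto\gamma_k]$, which is a
finite map from labels to words. The empty menu is written $\bot$.
Figure~\ref{fig:words} defines the word $\tr T^p$ by structural recursion. An
omitted sign is $+$.

\begin{figure}[t]
\begin{align*}
  \tr\Skip^p&=\varepsilon & \tr{T;U}^p&=\tr T^p\,\tr U^p\\
  \tr{\Dual\,T}^p&=\tr T^{-p} & \tr R^p&=\langle R,p\rangle
\end{align*}
\begin{align*}
  \tr{\alpha\vec T}^+ &=
    [\alpha_0\mapsto\varepsilon,\ \alpha_j\mapsto\tr{T_j}\bot]\\
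  \tr{\alpha\vec T}^- &=
    [\Dual_1\mapsto\tr{\alpha\vec T}^+\bot,\ \Dual_2\mapsto\varepsilon]\\
  \tr{\sharp T}^p &=
    [\sharp^p_1\mapsto\tr T\bot,\ \sharp^p_2\mapsto\varepsilon]\\
  \tr{\odot\vec T}^p &= [\odot^p_j\mapsto\tr{T_j}^p]\\
  \tr\End^p &= [\End_0\mapsto\bot]\\
  \tr{\lambda\alpha\colon\kappa.\,T}^p &=
    [(\lambda\alpha\colon\kappa)\mapsto\tr T]\\
  \tr\iota^p &= [\iota_0\mapsto\varepsilon]\\
  \tr{\iota\,T_1\ldots T_m}^p &= [\iota_j\mapsto\tr{T_j}]
\end{align*}
\caption{Types as words. A menu has one entry for each $j$. The last three
clauses apply to the heads in the last three rows of Figure~\ref{fig:lts}.}
\label{fig:words}
\end{figure}

A word that begins with a call letter \emph{expands}:
\[
  \langle R,p\rangle\,\delta\ \rightsquigarrow\ \tr{\nxt(R)}^p\,\delta .
\]
We put $\gamma\xrightarrow{a}\eta\delta$ whenever
$\gamma\rightsquigarrow^*M\delta$ for a menu $M$ with entry $a\mapsto\eta$.
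Expansion is deterministic. Hence so are the transitions of words, and expanding
a word does not change its transitions.

\begin{lemma}\label{lem:step}
Let $T\longrightarrow U$. If the step is structural, then $\tr T^p=\tr U^p$. If
it is a call step, then $\tr T^p\rightsquigarrow\tr U^p$.
\end{lemma}

\begin{proof}
For $R\longrightarrow\nxt(R)$ this is the definition of expansion. The two sides
of each structural axiom have the same translation by Figure~\ref{fig:words}.
For instance, both sides of the axiom for choices give
$[\odot^{-p}_j\mapsto\tr{T_j}^{-p}]$. The context rules only append a word to
both sides or flip the sign on both sides.\qed
\end{proof}

\begin{lemma}[Full abstraction]\label{lem:abstraction}
The pairs $(T,\tr T\bot\delta)$, for all types $T$ and words $\delta$, form a
bisimulation.
\end{lemma}

\begin{proof}
Neither $\Skip$ nor $\bot\delta$ has transitions. Suppose next that $T$ is $H$
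or $H;U$. Then $\tr H$ is a menu whose labels are exactly those listed for $H$
in Figure~\ref{fig:lts}. Its entries are of three sorts.
\begin{itemize}
\item Entry $\varepsilon$. The type moves to $\Skip$ or $U$, and the word to
  $\bot\delta$ or $\tr U\bot\delta$, respectively.
\item Entry $\tr V$. The type moves to $V$ or $V;U$, and the word to
  $\tr V\bot\delta$ or $\tr V\tr U\bot\delta$, respectively.
\item Entry $\tr V\bot$, where $V=\Skip$ in the case of $\End$. The type moves
  to $V$, and the word to $\tr V\bot\delta'$ for some $\delta'$.
\end{itemize}
So the tabulated transitions and those of the word match each other.

Now let $T$ be arbitrary. A transition of $T$ is a tabulated transition of some
reduct $T'$. By Lemma~\ref{lem:step},
$\tr T\bot\delta\rightsquigarrow^*\tr{T'}\bot\delta$, so the word matches it.

Conversely, suppose that $\tr T\bot\delta$ has a transition, so that its
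expansion stops. By Lemmas~\ref{lem:heads}(1) and~\ref{lem:step}, an infinite
reduction of $T$ would give an infinite expansion. Hence $T$ reduces to an
irreducible $T'$, and $\tr{T'}\bot\delta$ has the same transition. By
Lemma~\ref{lem:heads}(2) and the first paragraph, $T'$ matches it, and then so
does $T$.\qed
\end{proof}

\paragraph{From words to a simple grammar.}
A \emph{simple grammar}~\cite{KH} has finitely many nonterminals $X,Y,Z,\ldots$
and finitely many productions $X\xrightarrow{a}\gamma$, where $\gamma$ is a word
of nonterminals, with at most one production for each $X$ and $a$. Such a
production yields the transitions $X\delta\xrightarrow{a}\gamma\delta$. To
obtain a grammar we only have to restrict the alphabet and remove expansions.

\begin{lemma}\label{lem:grammar}
From types $T$ and $U$ one can compute a simple grammar, with a nonterminal
$\bot$ that has no productions, and words $\gamma\bot$ and $\delta\bot$ of that
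grammar that are bisimilar to $T$ and $U$, respectively.
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of $\bot$ and the letters of the words $\tr V^p$, for
$V\in\mathcal D(T)\cup\mathcal D(U)$ and both signs. By Lemma~\ref{lem:finite},
$\mathcal A$ is finite and computable. Each of its letters other than $\bot$ is
the translation of a single descendant $V$ that is a call or a head other than a
dual. The expansion or the entries of that letter are built from $\bot$ and from
translations of $V$ and its children. So $\mathcal A^*$ is closed under
expansions and transitions.

Call a letter \emph{erasable} if it expands to $\varepsilon$ in finitely many
steps. The erasable letters of $\mathcal A$ are computable: they form the least
set that contains $\langle R,p\rangle$ whenever it contains all letters of
$\tr{\nxt(R)}^p$. If a call letter $X$ is not erasable, then its one-step
expansion has a first letter $Y$ that is not erasable, and
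$X\rightsquigarrow^+Y\eta$ for some $\eta$. Iterating $X\mapsto Y$, we either
reach a menu or repeat a letter. In the latter case $X$ expands forever and has
no transitions. In both cases we can compute the transitions of $X$.

Let $e$ delete the erasable letters of a word. Take the other letters as
nonterminals, with a production $X\xrightarrow{a}e(\eta)$ for each transition
$X\xrightarrow{a}\eta$. A word of erasable letters has no transitions. Any other
word is $\zeta X\xi$, with $e(\zeta)=\varepsilon$ and $X$ not erasable, and its
transitions are exactly $\zeta X\xi\xrightarrow{a}\eta\xi$ for
$X\xrightarrow{a}\eta$. The graph of $e$ is therefore a bisimulation. By
Lemma~\ref{lem:abstraction} we may take $\gamma=e(\tr T)$ and
$\delta=e(\tr U)$.\qed
\end{proof}

As an example, consider a tree protocol that changes direction in right
subtrees:
\[
  T=\mu\upsilon_1\colon\sk.\,\&\{\mathsf{Leaf}\colon\Skip,\
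    \mathsf{Node}\colon\upsilon_1;{?\Unit};\Dual\,\upsilon_1\}.
\]
Put $X^p=\langle T,p\rangle$, $Y^p=\tr{{?\Unit}}^p$ and $Z=\tr\Unit$. The letter
$X^p$ expands to a menu in two steps. The productions reachable from $X^+\bot$
are, for both signs $p$,
\[
  X^p\xrightarrow{\&^p_1}\varepsilon\qquad
  X^p\xrightarrow{\&^p_2}X^pY^pX^{-p}\qquad
  Y^p\xrightarrow{?^p_1}Z\bot\qquad
  Y^p\xrightarrow{?^p_2}\varepsilon\qquad
  Z\xrightarrow{\Unit_0}\varepsilon .
\]

\paragraph{Equivalence in a simple grammar.}
Fix a simple grammar. For a string $w$ of labels, let $\gamma\cdot w$ be the
word reached from $\gamma$ along $w$, if there is one. Using a new symbol
$\checkmark$, put
\[
  L(\gamma)=\{w:\gamma\cdot w\text{ is defined}\}\cup
            \{w\checkmark:\gamma\cdot w=\varepsilon\}.
\]
Write $\gamma\simeq\delta$ if $L(\gamma)=L(\delta)$, and $\gamma\simeq_n\delta$
if the two sets contain the same strings of length at most $n$. Thus $\simeq_0$
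relates all words, and $\simeq$ is the intersection of the $\simeq_n$. The
\emph{norm} $\|\gamma\|$ is the least $|w|$ with $\gamma\cdot w=\varepsilon$, or
$\infty$ if there is none. A word of finite norm is \emph{normed}.

The set $L(\gamma\cdot w)$ consists of the strings $v$ with $wv\in L(\gamma)$.
The set $L(\gamma\delta)$ consists of the $\checkmark$-free strings of
$L(\gamma)$ and the strings $wv$ with $w\checkmark\in L(\gamma)$ and $v$ a
nonempty string of $L(\delta)$. These two descriptions give the following facts.
\begin{enumerate}
\item[(a)] If $\gamma\simeq\delta$ and $\gamma\cdot w$ is defined, then so is
  $\delta\cdot w$, and $\gamma\cdot w\simeq\delta\cdot w$.
\item[(b)] The relations $\simeq_n$ and $\simeq$ are congruences for
  concatenation. If $\eta\ne\varepsilon$ and $\gamma\simeq_n\delta$, then
  $\eta\gamma\simeq_{n+1}\eta\delta$.
\item[(c)] The norm is additive, invariant under $\simeq$, and positive on
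  nonempty words.
\item[(d)] If $X$ is normed, then $X\gamma\simeq X\delta$ implies
  $\gamma\simeq\delta$. If $X$ is unnormed, then $X\gamma\simeq X$.
\end{enumerate}

\begin{lemma}\label{lem:unique}
If $\gamma\not\simeq\delta$, then $\gamma\xi\simeq\delta\xi$ has at most one
solution $\xi$ up to $\simeq$.
\end{lemma}

\begin{proof}
Take a shortest string that lies in just one of $L(\gamma)$ and $L(\delta)$, and
delete its last symbol to get $w$. Then $\gamma'=\gamma\cdot w$ and
$\delta'=\delta\cdot w$ are defined, and $\gamma'\not\simeq_1\delta'$. In
particular they are not both empty. Let $\xi$ be a solution. By (a),
$\gamma'\xi\simeq\delta'\xi$. If both $\gamma'$ and $\delta'$ were nonempty, (b)
would give $\gamma'\simeq_1\gamma'\xi\simeq\delta'\xi\simeq_1\delta'$. So
exactly one of them, say $\eta$, is nonempty, and every solution satisfies
$\xi\simeq\eta\xi$. For two solutions, $\xi\simeq_n\xi'$ then implies
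$\xi\simeq\eta\xi\simeq_{n+1}\eta\xi'\simeq\xi'$. By induction on $n$ we get
$\xi\simeq\xi'$.\qed
\end{proof}

Let $P$ be a set of nonterminals, minimal under inclusion, such that every
nonterminal is equivalent to a word over $P$. The algorithm will not need to
know~$P$.

\begin{lemma}\label{lem:rigid}
Let $X,Y\in P$ be distinct, with $X$ normed. If $X\gamma\simeq Y\delta$ and
$X\gamma'\simeq Y\delta'$, then $\gamma\simeq\gamma'$.
\end{lemma}

\begin{proof}
If $Y$ is unnormed, then $X\gamma\simeq Y\simeq X\gamma'$ and we cancel $X$,
using (d) twice. If $Y$ is normed, we prove both $\gamma\simeq\gamma'$ and
$\delta\simeq\delta'$, so by symmetry we may assume $\|X\|\le\|Y\|$. Take a
shortest $w$ with $X\cdot w=\varepsilon$. No proper prefix of $w$ empties $Y$.
By (a), therefore, $\eta=Y\cdot w$ is defined, $\gamma\simeq\eta\delta$ and
$\gamma'\simeq\eta\delta'$. So $\delta$ and $\delta'$ both solve
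$X\eta\,\xi\simeq Y\xi$.

Suppose that $X\eta\simeq Y$. Then $\|\eta\|<\|Y\|$ by (c), so a word over $P$
equivalent to $\eta$ does not contain $Y$. We could thus remove $Y$ from $P$,
against minimality. Hence $X\eta\not\simeq Y$. Lemma~\ref{lem:unique} gives
$\delta\simeq\delta'$, and then $\gamma\simeq\gamma'$.\qed
\end{proof}

For a set $B$ of pairs of words, let $\equiv_B$ be the least congruence
containing $B$.

\begin{lemma}\label{lem:basis}
There is a finite set $B$ such that $\equiv_B$ coincides with $\simeq$.
\end{lemma}

\begin{proof}
Let $B$ consist of the following pairs of equivalent words:
\begin{enumerate}
\item each nonterminal, paired with one equivalent word over $P$;
\item $(XZ,X)$, for all nonterminals $X$ and $Z$ with $X$ unnormed;
\item for distinct $X,Y\in P$, one equivalent pair $(X\gamma_0,Y\delta_0)$ of
  words over $P$, if there is any, chosen to minimise
  $\max(|\gamma_0|,|\delta_0|)$.
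\end{enumerate}
By (b), $\equiv_B$ is contained in $\simeq$. For the converse, item~1 lets us
consider only equivalent words over $P$. We use induction on the larger of their
lengths. If one is empty, so is the other. Otherwise they are
$X\gamma\simeq Y\delta$. Take $\gamma_0,\delta_0$ from item~3 if $X\ne Y$, and
$\gamma_0=\delta_0=\delta$ if $X=Y$. In both cases
$X\gamma_0\equiv_BY\delta_0$, and $\gamma_0,\delta_0$ have length at most
$\max(|\gamma|,|\delta|)$.

We claim that $X\gamma\equiv_BX\gamma_0$. If $X$ is unnormed, item~2 relates
both words to $X$. If $X$ is normed, then $\gamma\simeq\gamma_0$ by
Lemma~\ref{lem:rigid} or by (d), and $\gamma\equiv_B\gamma_0$ by induction. In
the same way $Y\delta\equiv_BY\delta_0$. Hence $X\gamma\equiv_BY\delta$.\qed
\end{proof}

\begin{lemma}\label{lem:decide}
Given a simple grammar and words $\gamma,\delta$, one can decide whether
$\gamma\simeq\delta$.
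\end{lemma}

\begin{proof}
Call a finite set $B$ of pairs a \emph{certificate} if every $(\eta,\zeta)\in B$
satisfies $\eta\simeq_1\zeta$, and also $\eta\cdot a\equiv_B\zeta\cdot a$ for
each label $a$ for which these words are defined. If a certificate $B$ is
contained in $\simeq_n$, then so is $\equiv_B$ by (b), and hence $B$ is
contained in $\simeq_{n+1}$. So certificates contain only equivalent pairs.
Conversely, if $\gamma\simeq\delta$, then adding $(\gamma,\delta)$ to the set of
Lemma~\ref{lem:basis} gives a certificate, by (a).

Each $\simeq_n$ is decidable and membership in $\equiv_B$ is witnessed by a
finite derivation, so certificates can be enumerated. Search in parallel for a
certificate containing $(\gamma,\delta)$ and for an $n$ with
$\gamma\not\simeq_n\delta$. Exactly one search succeeds.\qed
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm that, given pre-kinded types $T$ and $U$ of $\FS$, decides
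whether $T\sim U$. In particular, equivalence of well-formed $\FS$ types is
decidable.
\end{theorem}

\begin{proof}
Compute the words $\gamma\bot$ and $\delta\bot$ of Lemma~\ref{lem:grammar}. They
are bisimilar iff $T\sim U$. Since the grammar is deterministic, they are
bisimilar iff they can perform the same strings of labels. Neither can reach
$\varepsilon$, so this means $\gamma\bot\simeq\delta\bot$, which
Lemma~\ref{lem:decide} decides.\qed
\end{proof}

The theorem does not depend on how two details of~\cite{CMPV} are read.

\begin{remark}\label{rem:rename}
We rename where the rules of~\cite{CMPV} do, namely at $\beta$-steps. One may
instead rename the whole type after every reduction and transition. This amounts
to taking types up to alpha-conversion and letting
$\lambda\alpha\colon\kappa.\,T$ move by $\lambda\upsilon\colon\kappa$ to
$T[\upsilon/\alpha]$, where $\upsilon$ is the first $\upsilon_i$ not free in the
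abstraction. Use this label and this body in Figures~\ref{fig:lts}
and~\ref{fig:words}, and this body as the child. Shapes are unaffected and $i$
is at most the size of the abstraction, so Lemma~\ref{lem:finite} still holds.
No other proof depends on names.
\end{remark}

\begin{remark}\label{rem:empty}
If a choice $\odot$ may have no labels, then it moves by $\odot_0$ to $\Skip$,
like any constant, whereas $\odot;U$ has no transitions. To cover this, let the
translation and the call letters carry a flag besides the sign. The flag is set
in the left operand of `$;$'. It is inherited by the right operand, the argument
of $\Dual$, the branches of a fully applied choice and the expansion of a call.
Everywhere else, and at the start, it is clear. Translate an empty choice to
$\bot$ if the flag is set, and to $[\odot^p_0\mapsto\varepsilon]$ otherwise.
Structural steps still preserve the word, the new head matches its menu in
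Lemma~\ref{lem:abstraction}, and the alphabet remains finite.
\end{remark}

\section{Related Work}
\label{sec:related}

\noindent\textit{Equirecursion and type operators.}
The type language, its transition system, the theorem for well-formed types and
the plan of passing through simple grammars are due to Costa et al.~\cite{CMPV}.
Their renaming adapts that of Gauthier and Pottier~\cite{GP}. A recent talk
describes the incorporation of the system into FreeST~\cite{WITS}. In the
absence of session types, Cai et al.~\cite{CGO} decide equivalence by first
$\beta$-normalising. That step is not directly available here, because it can
change labels: the renamed type
$\lambda\upsilon_2\colon\tk.\,(\lambda\upsilon_3\colon\tk.\,\upsilon_2)\,\upsilon_1$
has the renamed $\beta$-normal form $\lambda\upsilon_1\colon\tk.\,\upsilon_1$.
The marker in Lemma~\ref{lem:finite} adapts the classical argument that a
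$\mu$-type has finitely many subexpressions under unfolding; see Brandt and
Henglein~\cite{BH} and Pierce~\cite[Chapter~21]{Pierce}. Costa et al.\ also
combine strong normalisation with the restriction on recursion, in deciding type
formation.
\smallskip

\noindent\textit{Session types and duality.}
Reading sequential composition as concatenation goes back to Thiemann and
Vasconcelos~\cite{TV} and Almeida et al.~\cite{AMV}. The use of $\bot$ to
separate a payload from its continuation comes from Costa et al.~\cite{HO}, and
our menus closely follow the productions in~\cite{CMPV}. Signs play the role
that negated recursion variables play in treatments of duality~\cite{GTV,LM}.
Our contribution to the translation is to attach signs to unevaluated calls,
which is what makes Lemma~\ref{lem:step} a syntactic statement.
\smallskip

\noindent\textit{Equivalence algorithms for grammars.}
Korenjak and Hopcroft~\cite{KH} decided language equivalence of simple grammars,
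and following a shortest terminating string, as in Lemma~\ref{lem:rigid}, is
their idea. Our certificates are Caucal's self-bisimulations~\cite{Caucal}.
Christensen et al.~\cite{CHS} decided bisimilarity of all context-free processes
by finite generation and two parallel searches, the scheme of
Lemmas~\ref{lem:basis} and~\ref{lem:decide}. Elementary bounds followed from
Burkart et al.~\cite{BCS} and Jan\v{c}ar~\cite{Jancar}, and the equation
$\xi\simeq\eta\xi$ is central to this line of work. The set $P$ is a form of the
primes used by Hirshfeld et al.~\cite{HJM}.

Closest to our argument is that of Po\c{c}as, Silva and Vasconcelos~\cite{PSV}.
They characterise the solutions of $X\gamma\sim Y\delta$ in simple grammars, and
Lemmas~\ref{lem:unique} and~\ref{lem:rigid} are versions of their uniqueness
results. They go on to develop a coinductive congruence and a basis-updating
algorithm that runs in exponential time. Decidability needs much less. Over a
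minimal generating set, one equation per pair of generators is enough, and the
induction is on plain word length.

\section{Conclusion and future work}
\label{sec:conclusion}

Decidability of type equivalence in $\FS$ rests on three facts: a type has
finitely many descendants, reduction of types is expansion of words, and
equivalence in a simple grammar is a finitely generated congruence. None of them
requires types to normalise.

The proof gives no complexity bound. An implementation would keep the grammar of
Lemma~\ref{lem:grammar} and replace the search of Lemma~\ref{lem:decide} with
the algorithm of~\cite{PSV}. It would then be useful to bound the number of
descendants for the kinds of low order that arise in programs.

The restriction on recursion is essential at one point, where a marker of proper
kind cannot take arguments. For recursion at kind $*\Rightarrow*$, a case raised
in~\cite{CMPV}, a type may have infinitely many descendants, and a different
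argument is needed.

\end{document}
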